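\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\db}{\bar\partial}
\newcommand{\ol}{\overline}
\newcommand{\cS}{\mathcal S}
\newcommand{\dg}{\dagger}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Quadratic Bounds in the Nonlinear Plancherel Theorem, with an Application to the Defocusing Davey--Stewartson Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nachman, Regev and Tataru proved that the scattering transform of the defocusing Davey--Stewartson II equation is bi-Lipschitz on balls of $L^2$, and is dominated by the maximal function of the Fourier transform. Their constants depend in an unspecified way on the radius $R$ of the ball. We prove that all these constants are $O(1+R^2)$. This order is exact for the pointwise bound, and exact up to a power of $\log R$ for the Lipschitz bound. By contrast, the constant in their underlying d-bar estimate is $e^{R^2/\pi}$, up to a polynomial factor. As an application, the global spacetime and stability bounds for defocusing DSII are polynomial in the mass.
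\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The defocusing Davey--Stewartson II equation
\begin{equation}\label{DS}
i\partial_tq+2(\db^2+\partial^2)q+q(r+\bar r)=0,\qquad \db r+\partial(|q|^2)=0,\qquad q(0)=q_0,
\end{equation}
is an integrable, mass-critical dispersive equation on $\C$. It is linearized by a nonlinear Fourier transform $\cS$, for which Nachman, Regev and Tataru \cite{NRT} proved a Plancherel theorem on all of $L^2$. Their large data estimates rest on a compactness argument, which gives no information on the size of the constants. The purpose of this paper is to find how these constants grow.

We write $dz$ for area measure, $e_k(z)=e^{i(zk+\ol{zk})}$, $\db^{-1}$ for convolution with $1/(\pi z)$, $B_r=\{|z|<r\}$, and $M$ for the Hardy--Littlewood maximal operator. The constants $c,C$, and those implied by $\lesssim$, are absolute unless stated otherwise.

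\subsection{The Scattering Transform}
Given $q$ and $k$, put $Q=e_{-k}q$. The Jost solutions $a(z,k)$, $b(z,k)$ are defined by
\begin{equation}\label{sys}
\db a=Q\bar b,\qquad \db b=Q\bar a,
\end{equation}
with $a-1,b\in L^4_z$. Thus $a\pm b$ are the functions $m_\pm$ of \cite{NRT}. The scattering transform and the Fourier transform are
\[
\cS q(k)=-\frac i\pi\int e_k\,\bar q\,a\,dz,\qquad \hat q(k)=\frac i\pi\int e_{-k}\,q\,dz .
\]

The transform goes back to Ablowitz and Fokas \cite{AF}, and to Beals and Coifman \cite{BC}, who treated Schwartz potentials. Brown \cite{Br} proved Lipschitz continuity near the origin of $L^2$. Large potentials in weighted Sobolev spaces were handled by Perry \cite{Pe}, Astala, Faraco and Rogers \cite{AFR}, and Brown, Ott and Perry \cite{BOP}.

The result we improve is \cite[Theorem 1.2]{NRT}. It states that $\cS$ is a $C^1$ involution of $L^2$, that $\|\cS q\|_2=\|q\|_2$, and that the derivative $T_q$ of $\cS$ at $q$ satisfies
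\begin{equation}\label{sympl}
\Im\int \ol{T_qf}\;T_qg\,dk=-\Im\int\bar fg\,dz .
\end{equation}
It also states that the best constants in
\[
|\cS q|\le K_{\rm pt}(R)\,M\hat q\quad\text{a.e.},\qquad \|T_q\|_{L^2\to L^2}\le K_{\rm Lip}(R)\qquad(\|q\|_2\le R)
\]
are finite. Nachman, Perry and Tataru \cite{NPT} have since extended this theory to the modified Novikov--Veselov system. We know of no earlier explicit bound on these constants for large $R$.

In \cite{NRT} both estimates are deduced from one for the operator $L_qu=\db u+q\bar u$. Their Theorem 1.1, proved by profile decomposition, says that
\[
K_{\db}(R)=\sup_{\|q\|_2\le R}\|L_q^{-1}\|_{\dot H^{-1/2}\to\dot H^{1/2}}
\]
is finite. Our first result gives its exact exponential rate.

\begin{theorem}\label{t:dbar}
For all $R\ge0$ we have $\;c\,e^{R^2/\pi}\le K_{\db}(R)\le C(1+R^2)^3e^{R^2/\pi}$.
\end{theorem}

So an argument through the norm of $L_q^{-1}$ can give only exponential bounds for $\cS$. Our main result is that the true bounds are quadratic.

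\begin{theorem}\label{t:main}
For every $q\in L^2(\C)$ the scattering transform satisfies:
\begin{enumerate}
\item The pointwise bound:
\[
\big|\cS q(k)-\ol{\hat q(k)}\big|\le C\|q\|_2^2\,M\hat q(k)\qquad\text{for a.e. }k .
\]
\item The derivative bound:
\[
\|T_q\|_{L^2\to L^2}\le1+C\|q\|_2^2 .
\]
\item The bi-Lipschitz bound: if $\|q_1\|_2,\|q_2\|_2\le R$, then
\[
(1+CR^2)^{-1}\|q_1-q_2\|_2\le\|\cS q_1-\cS q_2\|_2\le(1+CR^2)\|q_1-q_2\|_2 .
\]
\end{enumerate}
\end{theorem}

In other words, the bounds suggested by the cubic term of $\cS$ hold for potentials of any size. The exponent $2$ cannot be lowered in any of them.

\begin{theorem}\label{t:sharp}
a) For all $R>0$ we have $K_{\rm pt}(R)\ge c(1+R^2)$.

b) For all sufficiently large $R$ we have $K_{\rm Lip}(R)\ge cR^2(\log R)^{-9/2}$.
\end{theorem}

We have not been able to remove the logarithm in b).

The proofs use several earlier ideas. Deriving weighted bounds from the similarity principle with an $L^2$ coefficient, or from the Moser--Trudinger inequality, is familiar; see \cite{BBC,DGW}. Astala and P\"aiv\"arinta \cite{AP} used the bounded quotient $b/a$ to bound their scattering coefficient, and they exploited topological properties of the solutions in both $z$ and $k$. Proposition \ref{p:w} uses Hedberg's splitting \cite{He}, as does \cite[Theorem 2.1]{NRT}. Lemma \ref{l:J} adapts Cartan's identity from Nevanlinna theory. The example for Theorem \ref{t:sharp} b) is modelled on Kellogg's checkerboard conductivity \cite{Ke} and on the zero modes of Jackiw and Rebbi \cite{JR}.

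\subsection{Polynomial Bounds for the Defocusing DSII Problem}
By \cite[Theorem 1.4]{NRT}, equation \eqref{DS} has a global solution for each $q_0\in L^2$, with spacetime and stability bounds given by unspecified functions of the mass. We make these polynomial. Let $U(t)=e^{2it(\partial^2+\db^2)}$ and $q^{\rm lin}(t)=U(t)\ol{\widehat{\cS q_0}}$.

\begin{corollary}\label{c:DS}
Let $q,\tilde q$ be the solutions of \eqref{DS} with data $q_0,\tilde q_0$ of norm at most $R$. Then for all $t\in\mathbb R$ and $\varepsilon>0$,
\begin{gather*}
|q(t)-q^{\rm lin}(t)|\le CR^2Mq^{\rm lin}(t)\ \text{ a.e.},\qquad \|q\|_{L^4(\mathbb R\times\C)}\le C_\varepsilon R(1+R)^{1+\varepsilon},\\
\|q(t)-\tilde q(t)\|_2\le(1+CR^2)^2\|q_0-\tilde q_0\|_2 .
\end{gather*}
\end{corollary}

We do not claim that the exponents in this corollary are optimal.

\section{Weighted Estimates and a d-bar Problem}

In this section we prove Theorem \ref{t:dbar}. We use the following facts from \cite[Lemmas 3.2--3.4]{NRT}. For $q\in L^2$ and $f\in L^{4/3}$, the equation $L_qu=f$ has a unique solution $u\in L^4$. The operator $L_q:\dot H^{1/2}\to\dot H^{-1/2}$ is invertible, and its inverse depends continuously on $q$.

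We write $\langle f\rangle_B$ for the mean of $f$ over $B$. The next lemma is a form of an inequality of Ohtsuka and Suzuki \cite{OS}.

\begin{lemma}\label{l:MT}
If $\rho$ is real and bounded with $\nabla\rho\in L^2(\C)$, then for every disc $B$,
\[
\langle e^{\rho}\rangle_B\,\langle e^{-\rho}\rangle_B\le C\exp\big(\|\nabla\rho\|_2^2/16\pi\big).
\]
\end{lemma}

\begin{proof}
By scaling take $B=B_1$. Regard $\rho$ as a function on the Riemann sphere, and subtract its median for the spherical measure. The symmetric decreasing rearrangements of $\rho_+$ and $\rho_-$ are then supported in a hemisphere, and rearrangement does not increase the Dirichlet integral. Moser's inequality \cite{Mo} gives $\int_{B_1}e^g\le C\exp(\|\nabla g\|_2^2/16\pi)$ for $g\in H^1_0(B_1)$. Apply it to both rearrangements, and use $\|\nabla\rho_+\|_2^2+\|\nabla\rho_-\|_2^2=\|\nabla\rho\|_2^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dbar}]
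By continuity we may take $q\in C_c^\infty$. Let $f\in C_c^\infty$ and let $u\in L^4$ solve $L_qu=f$. Put $\omega=\db^{-1}(q\bar u/u)$, where $\bar u/u=0$ if $u=0$. Then $\db(e^\omega u)=e^\omega f$, so $u=e^{-\omega}\db^{-1}(e^\omega f)$. The function $\rho=\Re\omega$ is bounded, and $\|\nabla\rho\|_2\le2\|\db\omega\|_2\le2R$.

Set $p=4+\delta$ with $\delta=(1+R^2)^{-1}$, and $M_{p'}g=(M|g|^{p'})^{1/p'}$. Lemma \ref{l:MT} gives
\[
\langle e^{p\rho}\rangle_B^{1/p}\langle e^{-p\rho}\rangle_B^{1/p}\lesssim e^{pR^2/4\pi}\lesssim e^{R^2/\pi}.
\]
Hence, by H\"older's inequality, for $g\ge0$ and every disc $B$,
\[
\int_Be^{-\rho}g\int_Be^\rho|f|\lesssim e^{R^2/\pi}\int_BM_{p'}g\int_BM_{p'}f .
\]
Integrate this over $B=B(x,r)$ against $r^{-4}\,dx\,dr$. The measure of the set of discs containing both $z$ and $\zeta$ is a constant multiple of $|z-\zeta|^{-1}$, so
\[
\int|u|g\lesssim e^{R^2/\pi}\iint\frac{M_{p'}g(z)\,M_{p'}f(\zeta)}{|z-\zeta|}\,dz\,d\zeta\lesssim\delta^{-2}e^{R^2/\pi}\|g\|_{4/3}\|f\|_{4/3}.
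\]
Here we used the Hardy--Littlewood--Sobolev inequality and $\|M_{p'}\|_{L^{4/3}\to L^{4/3}}\lesssim\delta^{-1}$. Thus $N:=\|L_q^{-1}\|_{L^{4/3}\to L^4}\lesssim(1+R^2)^2e^{R^2/\pi}$.

Now let $f\in\dot H^{-1/2}$ and $u_0=\db^{-1}f$. Since $L_q(u-u_0)=-q\bar u_0$, we have $\|u\|_4\lesssim(1+NR)\|f\|_{\dot H^{-1/2}}$. The equation $\db u=f-q\bar u$ and the embedding $L^{4/3}\subset\dot H^{-1/2}$ then give the upper bound.

For the lower bound take $\rho=\min(\tau,\log^+|z|^{-1})$ and $q=-\db\rho$, so that $R^2=\|q\|_2^2=\pi\tau/2$. Fix a real $\chi\in C_c^\infty$ equal to $1$ on $B_1$, and put $u=e^\rho\chi$. Then $L_qu=\db\chi$, while $\|u\|_4\ge e^{\tau/2}=e^{R^2/\pi}$.
\end{proof}

\section{Estimates on the Jost Solutions}

Here we obtain estimates on \eqref{sys} that do not involve the norm of $L_q^{-1}$. Throughout, $q\neq0$ is bounded with compact support, $s=\cS q$, and $R=\|q\|_2=\|s\|_2$. The Beurling transform $\partial\db^{-1}$ is an isometry of $L^2$ and is bounded on $L^p$ for $1<p<\infty$.

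\subsection{Identities}
We recall the similarity principle. A solution $f\in L^4_{\rm loc}$ of $\db f=Q\bar f$ is continuous and has the form $e^\omega h$. Here $h$ is entire, and $\omega=\db^{-1}(Q\bar f/f)$ is continuous and vanishes at infinity. In particular, a bounded solution is either identically zero or has no zero on the Riemann sphere.

If $(a,b)$ is any bounded solution of \eqref{sys} and $|\gamma|=1$, then $\gamma a+\bar\gamma b$ solves $\db f=Q\bar f$. It follows that if $|a|=|b|$ at one point of the sphere, then $|a|\equiv|b|$. So $|b|<|a|$ holds everywhere as soon as it holds at one point. In that case $w=b/a$ satisfies
\begin{equation}\label{ric}
|w|<1,\qquad \db w=Q\,\frac{\bar a}a\,(1-|w|^2),\qquad \db\log a=Q\,\frac{\bar b}a .
\end{equation}
It also follows that bounded solutions are determined by their limits at infinity.

From now on $(a,b)$ denotes the Jost solutions. They exist for every $k$ and depend smoothly on $k$, because the invertible operators $L_{\pm Q}$ do. Near $z=\infty$ they are holomorphic, and $b=-i\bar s/z+O(|z|^{-2})$. Therefore $\int\db w=-i\pi\bar s$, and
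\begin{equation}\label{L1}
\|s\|_\infty\le\|q\|_1/\pi .
\end{equation}

Let $a^\dg,b^\dg$ be the Jost solutions of $\bar q$ at $-k$, and $w^\dg=b^\dg/a^\dg$. They solve \eqref{sys} with $\bar Q$ in place of $Q$. Integrating the identity $\db(ba^\dg)=\ol{\db(ab^\dg)}$ gives
\begin{equation}\label{conj}
\cS\bar q(-k)=-\ol{s(k)} .
\end{equation}
The pair $(\db_ka,(\partial_k+iz)b)$ solves \eqref{sys} and tends to $(0,\bar s)$. So does $(sb,\bar sa)$. This gives the well-known equations
\begin{equation}\label{keq}
\db_ka=sb,\qquad(\partial_k+iz)b=\bar sa .
\end{equation}
Applying them to $\bar q$ as well, and using \eqref{conj}, we get
\begin{equation}\label{closed}
\db_k(aa^\dg)=\partial_k(bb^\dg)=s\,ba^\dg+\bar s\,ab^\dg .
\end{equation}
In this notation, the formula for the derivative in \cite[Lemmas 4.6 and 4.8]{NRT} reads
\begin{equation}\label{Tq}
T_qf(k)=-\frac i\pi\int\big(e_k\,\bar f\,a\,\ol{a^\dg}-e_{-k}\,f\,\bar b\,b^\dg\big)\,dz .
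\end{equation}

For the rest of this section assume that $q\in C_c^\infty$. Then $s$ is a Schwartz function, and $(a,b)\to(1,0)$ as $k\to\infty$ for each $z$ \cite{BC}. By \eqref{keq}, $|a-1|+|b|=O(|k|^{-1})$ for each fixed $z$. Moreover $\db_k\log a=sw$ and
\begin{equation}\label{wk}
(\partial_k+iz)w=\bar s-w\,\partial_k\log a .
\end{equation}
Consequently, for every $z$,
\begin{equation}\label{grad}
\|\partial_k\log a\|_{L^2_k}\le R,\qquad\big\|\nabla_k\big(e_k(z)w\big)\big\|_{L^2_k}\le4R .
\end{equation}

\subsection{An $L^4$ bound for the quotient}

\begin{proposition}\label{p:w}
We have $\iint|w|^4\,dz\,dk\lesssim R^4$.
\end{proposition}

\begin{proof}
Put $N(z)=\|w(z,\cdot)\|_{L^4_k}$. We know that $\|N\|_4<\infty$, since $|w|\le2(|a-1|+|b|)$ and $a-1,b\in L^4(dz\,dk)$ by \cite[Lemma 4.2]{NRT}.

Fix $z$, and write $w_\eta(k)=e_k(z)w(z+\eta,k)$. For $r>0$ let $\mathbb E$ denote the mean over the annulus $2r<|\eta|<3r$. The Cauchy--Pompeiu formula and $|\db w|\le|q|$ give
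\begin{equation}\label{near}
\|w_0-\mathbb Ew_\eta\|_{L^\infty_k}\lesssim r\,Mq(z).
\end{equation}

Fix $\varphi\in C_c^\infty(B_1)$ equal to $1$ near $0$. Let $P_r$ be the Fourier multiplier in $k$ that multiplies $e_k(\xi)$ by $\varphi(\xi/r)$. By \eqref{wk},
\[
P_rw_\eta=K_\eta\big[e_k(z)\bar s\big]-K_\eta\big[e_k(z)(w\,\partial_k\log a)(z+\eta,\cdot)\big],
\]
where $K_\eta$ has symbol $-i\varphi(\xi/r)/(\xi+\eta)$. The kernel of $K_\eta$ has $L^1$ norm $O(1/r)$. Also $\mathbb EK_\eta=0$, because $(\xi+\eta)^{-1}$ has mean zero on each circle $|\eta|=\text{const}>|\xi|$. So the first term averages to zero. By \eqref{grad} and H\"older's inequality, the second gives
\[
\|\mathbb EP_rw_\eta\|_{L^{4/3}_k}\lesssim r^{-1}R\;MN(z).
\]

Given $0<\lambda<1$, choose $r=c\lambda/Mq(z)$ with $c$ small. In the decomposition
\[
w_0=(1-P_r)w_0+\mathbb EP_rw_\eta+P_r(w_0-\mathbb Ew_\eta)
\]
the last term is at most $\lambda/3$, by \eqref{near}. Therefore
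\[
|\{k:|w_0|>\lambda\}|\lesssim\lambda^{-2}\|(1-P_r)w_0\|_2^2+\lambda^{-8/3}\big(R\,MN(z)\,Mq(z)\big)^{4/3}.
\]
Multiply by $\lambda^3$ and integrate over $0<\lambda<1$. Since $\int_0^\infty\|(1-P_r)w_0\|_2^2\,r\,dr\lesssim\|\nabla w_0\|_2^2\lesssim R^2$, we obtain
\[
N^4\lesssim R^2(Mq)^2+(R\,MN\,Mq)^{4/3}.
\]
Integration in $z$ gives $\|N\|_4^4\lesssim R^4+R^{8/3}\|N\|_4^{4/3}$. Hence $\|N\|_4\lesssim R$.
\end{proof}

\subsection{The diagonal of the Green's function}
Fix $z_0$. Let $(g_0,g_2)\in L^4\times L^4$ solve
\[
\db g_0=Q\bar g_2,\qquad\db g_2=Q\bar g_0+Q/\ol{(z-z_0)} .
\]
This system decouples for $g_0\pm g_2$ and has source in $L^{4/3}$. So the solution exists, is unique, and is smooth in $k$. The function $g_0$ is H\"older continuous, and $g_2$ has at most a logarithmic singularity at $z_0$. With $g_1=(z-z_0)^{-1}+g_0$, the pair $(g_1,g_2)$ solves \eqref{sys} away from $z_0$. Define
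\[
J(z_0,k)=g_0(z_0,k).
\]

\begin{lemma}\label{l:Jk}
We have $\db_kJ=i\,bb^\dg$.
\end{lemma}

\begin{proof}
Write $g_2=\kappa/z+O(|z|^{-2})$ at infinity. The pair $(\db_kg_0,(\partial_k+iz)g_2)$ solves \eqref{sys} on all of $\C$ and tends to $(0,i\kappa)$. Hence $\db_kg_0=\ol{i\kappa}\,b$. To find $\kappa$, integrate the identity
\[
\db(g_2a^\dg)=\ol{\db(g_1b^\dg)}-\pi\,\ol{b^\dg(z_0)}\,\delta_{z_0}.
\]
As $g_1b^\dg=O(|z|^{-2})$, this gives $\kappa=-\ol{b^\dg(z_0)}$.
\end{proof}

The key estimate is that $J$ differs from a truncated singular integral by at most a maximal function of $q$. Put
\[
\alpha=\big(M|q|^{3/2}\big)^{2/3},\qquad\beta(z,k)=\Big|\frac1\pi\int_{|\zeta-z|>4/\alpha(z)}\frac{(Q\bar b/a)(\zeta,k)}{(\zeta-z)^2}\,d\zeta\Big| .
\]

\begin{lemma}\label{l:J}
There is an absolute constant $C_0\ge1$ such that $|J(z,k)|\le C_0\,\alpha(z)+\beta(z,k)$.
\end{lemma}

\begin{proof}
By translation and scaling take $z_0=0$ and $\alpha(0)=1$. Write
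\[
\nu(F)=-\frac1\pi\int_{|\zeta|>4}\frac{\db F}{\zeta^2}\,d\zeta ,
\]
so that $\beta=|\nu(\log a)|$.

The pair $(G_1,G_2)=(zg_1,zg_2)$ is bounded, equals $(1,0)$ at the origin, and solves \eqref{sys} with potential $\tilde Q=Qz/\bar z$. By \eqref{ric}, the quotient $\omega=G_2/G_1$ satisfies
\[
|\omega|<1,\qquad\omega(0)=0,\qquad|\db\omega|\le|q|,\qquad|\db\log G_1|\le|q||\omega| .
\]
Now $\log G_1=Jz+o(|z|)$ at $0$, and $\omega$ is H\"older continuous. So the Cauchy formula gives
\begin{equation}\label{Jrep}
J=-\frac1\pi\int_{|\zeta|<4}\frac{\db\log G_1}{\zeta^2}\,d\zeta+\nu(\log G_1).
\end{equation}

\emph{Step 1: the local term.} The Cauchy--Pompeiu formula on $B_8$ yields, for $|\zeta|<4$,
\[
|\omega(\zeta)|\lesssim|\zeta|+|\zeta|\int_{B_8}\frac{|q(\eta)|}{|\eta||\zeta-\eta|}\,d\eta .
\]
Let $F=|q(\zeta)|/|\zeta|$ on $B_8$. Then $\|F\|_{4/3}^{4/3}\lesssim M(|q|^{4/3})(0)\le1$. By the Hardy--Littlewood--Sobolev inequality, the first term of \eqref{Jrep} is $O(\|F\|_1+\|F\|_{4/3}^2)=O(1)$.

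It remains to prove that $|\nu(\log G_1-\log a)|\lesssim1$.

\emph{Step 2: reduction to a scalar quotient.} For $|\gamma|=1$ put $m=\gamma a+\bar\gamma b$, $g=\gamma g_1+\bar\gamma g_2$ and $u=g/m$. Then $zu=e^\Xi$, where
\[
\Xi=\log G_1-\log a+\log(1+\bar\gamma^2\omega)-\log(1+\bar\gamma^2w).
\]
The function $\Xi$ is bounded, $|\db\Xi|\le2|q|$, and the mean of $\Xi$ over $\gamma$ is $\log G_1-\log a$. So it suffices to bound $\nu=\nu(\Xi)$ for each $\gamma$.

Expanding the Cauchy kernel for $|\zeta|>4$, we find for $|z|\le2$ that
\[
\Xi(z)=\Xi_0+\nu z+O\Big(1+\int_{B_4}\frac{|q(\zeta)|}{|z-\zeta|}\,d\zeta\Big),
\]
with $\Xi_0$ constant. Let $\langle\cdot\rangle_r$ denote the mean over $|z|=r$. For $r=1,2$ the function $\zeta\mapsto\langle|z-\zeta|^{-1}\rangle_r$ has only a logarithmic singularity, so it lies in $L^3(B_4)$. The error term therefore has mean $O(1)$ on both circles. With $t_0=|e^{\Xi_0}|$ we conclude that
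\begin{equation}\label{char}
\big\langle\log^+|u/t_0|\big\rangle_r=r|\nu|/\pi+O(1),\qquad r=1,2 .
\end{equation}

\emph{Step 3: $u$ takes each positive value once.} For $t>0$ the function $f=z(g-tm)$ solves $\db f=\tilde Q\bar f$ on $\C$ and grows linearly. By the similarity principle, applied to $f$ and to $m$,
\[
z(u-t)=c_t\,(z-z_t)\exp(\db^{-1}F_t),\qquad c_t\ne0,\quad|F_t|\le2|q| .
\]
As $r$ goes from $1$ to $2$, the mean $\langle\log|z-z_t|\rangle_r$ changes by at most $\log2$. The mean $\langle\db^{-1}F_t\rangle_r=-\frac1\pi\int_{|\zeta|>r}F_t/\zeta$ changes by $O(1)$. Hence, uniformly in $t$,
\[
\langle\log|u-t|\rangle_2-\langle\log|u-t|\rangle_1=O(1).
\]
Average this over $t_0<t<2t_0$, using that $\int_1^2\log|\xi-t|\,dt=\log^+|\xi|+O(1)$ uniformly in $\xi\in\C$. We see that the left sides of \eqref{char} for $r=1$ and $r=2$ differ by $O(1)$. Therefore $|\nu|\lesssim1$.
\end{proof}

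We shall also need two bounds on $\alpha$ and $\beta$, valid for every $k$:
\begin{equation}\label{ab}
\|\alpha\|_2+\|\beta(\cdot,k)\|_2\lesssim R,\qquad\int(\beta/\alpha)^4\,dz\lesssim\int|w|^4\,dz .
\end{equation}
Indeed, $\beta$ is dominated by the maximal truncated Beurling transform of a function of modulus $|q||w|$. This operator is bounded on $L^p$ with any $A_p$ weight \cite[Chapter 7]{Gr}. Together with the maximal theorem, the unweighted case gives the first bound. For the second, the Coifman--Rochberg theorem shows that $\alpha^{4/3}=(M|q|^{3/2})^{8/9}$ is an $A_1$ weight with an absolute constant. So its dual weight $\alpha^{-4}$ is in $A_4$, and it remains to use $|q|\le\alpha$.

\section{The Scattering Transform}

We now prove Theorem \ref{t:main}. It is enough to prove (1) and (2) for $q\in C_c^\infty$. Indeed, $\cS q$, $T_q$ and $M\hat q$ depend continuously on $q\in L^2$, and we can pass to a.e.\ convergent subsequences. Part (3) follows from (2), the convexity of balls, $\cS^{-1}=\cS$ and the Plancherel identity. We keep the notation of the previous section.

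\begin{proof}[Proof of Theorem \ref{t:main} (1)]
Fix $k$, and put $v=\db^{-1}Q$ and $V=\|v\|_4$. By \cite[Corollary 2.2]{NRT}, $V^2\lesssim R\,M\hat q(k)$. So it suffices to prove that
\begin{equation}\label{refined}
|\ol{s(k)}-\hat q(k)|\lesssim RV^2 .
\end{equation}

We remove the linear term by a change of unknowns. Let $\epsilon<1/4$ be a small absolute constant. Let $u=v\,\chi(|v|/\epsilon)$, where $0\le\chi\le1$ is smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then $|u|\le\min(|v|,2\epsilon)$. The error $E=\db u-Q$ satisfies $|E|\lesssim|\nabla v|$. It is supported in $\{|v|\ge\epsilon\}$, a set of measure at most $\epsilon^{-4}V^4$. Since $\|\nabla v\|_2=2R$,
\begin{equation}\label{E}
\|E\|_1\lesssim RV^2,\qquad\|E\|_{4/3}\lesssim RV .
\end{equation}

Define $A,B$ by $a=A+u\bar B$ and $b=B+u\bar A$. As $|a|^2-|b|^2=(1-|u|^2)(|A|^2-|B|^2)$, we have $|B|<|A|$. The system \eqref{sys} becomes
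\[
\db A=Q\bar uA-E\bar B-u\,\ol{\partial B},\qquad\db B=Q\bar uB-E\bar A-u\,\ol{\partial A}.
\]
For $W=B/A$ and $\ell=\log A$ this gives
\begin{align*}
\db W&=-\frac{\bar A}A\Big[(1-|W|^2)\big(E+u\,\ol{\partial\ell}\big)-uW\,\ol{\partial W}\Big],\\
\db\ell&=Q\bar u-\frac{\bar A}A\Big[\bar W\big(E+u\,\ol{\partial\ell}\big)+u\,\ol{\partial W}\Big].
\end{align*}
With $G=|\partial W|+|\partial\ell|$ we deduce
\[
|\db W|\le|E|+|u|G,\qquad|\db\ell|\le|Q||u|+|E|+|u|G .
\]
The gradients of $W$ and $\ell$ are $O(|z|^{-2})$ at infinity, so they belong to $L^{4/3}$. The $L^{4/3}$ bound for the Beurling transform gives
\[
\|G\|_{4/3}\le C\big(RV+\|E\|_{4/3}+\epsilon\|G\|_{4/3}\big),
\]
with $C$ independent of $\epsilon$. Fixing $\epsilon$ small, we get $\|G\|_{4/3}\lesssim RV$. Consequently
\[
\|\db W\|_1\le\|E\|_1+\|u\|_4\|G\|_{4/3}\lesssim RV^2 .
\]
Near infinity $u=v=-i\hat q(k)/z+O(|z|^{-2})$, and so $W=-i(\ol{s(k)}-\hat q(k))/z+O(|z|^{-2})$. Thus $\int\db W=-i\pi(\ol{s(k)}-\hat q(k))$, which proves \eqref{refined}.
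\end{proof}

The derivative bound comes from a Hilbert--Schmidt estimate for the second kernel in \eqref{Tq}.

\begin{proposition}\label{p:HS}
We have $\iint|bb^\dg|^2\,dz\,dk\lesssim R^4$.
\end{proposition}

\begin{proof}
Fix $z$. Until the last paragraph, all derivatives, integrals and norms refer to $k$. Put $Y=\|bb^\dg\|_2$, which is finite because $bb^\dg=O(|k|^{-2})$.

Since $w(\zeta,k)\to0$ as $k\to\infty$ for each $\zeta$, dominated convergence shows that $\beta\to0$. So $J$ is bounded, by Lemma \ref{l:J}. By Lemma \ref{l:Jk} and Liouville's theorem, $J=\text{const}+i\db^{-1}(bb^\dg)$. Hence $\|\partial J\|_2=\|\db J\|_2=Y$.

By \eqref{closed}, the function $\partial J-i(aa^\dg-1)$ is entire. It is the sum of an $L^2$ function and a function tending to zero, so it vanishes. Therefore
\begin{equation}\label{Jeq}
|\db J|\le|ww^\dg|\,(1+|\partial J|),\qquad|\Delta J|\le8|s|\,(1+|\partial J|).
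\end{equation}

We use the first inequality where $|w|\le1/2$ and the second elsewhere. Let $h=2C_0\alpha(z)$, and define the locally Lipschitz cutoff
\[
\chi=\max\Big\{\tfrac12|w|^2,\ 1-\frac h{|J|}\Big\}.
\]
Then $0\le\chi\le1$, and by Lemma \ref{l:J},
\[
\|\chi\|_2^2\le\|w\|_4^4+|\{k:\beta>\alpha\}| .
\]
For large $k$ we have $\chi=O(|k|^{-2})$ and $\nabla J=O(|k|^{-1})$, so we may integrate by parts:
\[
\int\chi|\nabla J|^2=-\Re\int\chi\bar J\Delta J-\int|J|\,\nabla|J|\cdot\nabla\chi .
\]
Where $\chi=1-h/|J|$, we have $\nabla|J|\cdot\nabla\chi\ge0$ a.e. Elsewhere $|J|\le2h$ and $|\nabla\chi|\le|\nabla|w||$, and $\|\nabla|w|\|_2\le4R$ by \eqref{grad}. Using \eqref{Jeq} we find
\[
\int\chi|\nabla J|^2\lesssim\|sJ\|_2\,(\|\chi\|_2+Y)+\alpha RY .
\]
On the other hand, $\chi\ge1/8$ where $|w|>1/2$. So the first inequality of \eqref{Jeq} gives
\[
Y\le\|ww^\dg\|_2+\tfrac12Y+C\Big(\int\chi|\nabla J|^2\Big)^{1/2}.
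\]
Combining the last two estimates and absorbing $Y$,
\[
Y^2\lesssim\|w\|_4^4+\|w^\dg\|_4^4+\|sJ\|_2^2+\alpha^2R^2+|\{k:\beta>\alpha\}| .
\]

Now integrate in $z$. The first two terms contribute $O(R^4)$, by Proposition \ref{p:w} for $q$ and for $\bar q$. By Lemma \ref{l:J} and \eqref{ab}, $\int|J|^2dz\lesssim R^2$ for every $k$. Since $\|s\|_2=R$, the third term contributes $O(R^4)$, and so does the fourth. The last contributes at most $\iint(\beta/\alpha)^4\lesssim\iint|w|^4\lesssim R^4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} (2)]
Write $T_q=T'+T''$, with $T'$ conjugate-linear and $T''$ complex-linear. By \eqref{Tq}, the kernel of $T''$ has modulus $|bb^\dg|/\pi$. So $\|T''\|\lesssim R^2$ by Proposition \ref{p:HS}. Taking $g=if$ in \eqref{sympl} gives
\[
\|T'f\|_2^2=\|f\|_2^2+\|T''f\|_2^2 .
\]
Hence $\|T_q\|\le1+2\|T''\|\le1+CR^2$.
\end{proof}

\section{Optimality of the Quadratic Growth}

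\subsection{Two resonant waves}

\begin{proof}[Proof of Theorem \ref{t:sharp} a)]
Theorem \ref{t:main} (1), applied to small multiples of a Gaussian, shows that $K_{\rm pt}(R)\gtrsim1$.

To prove $K_{\rm pt}(R)\gtrsim R^2$, fix $\varphi_0\in C_c^\infty$ with $\varphi_0\ge0$ and $\|\varphi_0\|_2=1/2$. Take
\[
\varphi=R\varphi_0,\qquad q=\varphi\,(e_N+e_{2N}),\qquad k=0,
\]
with $N>0$ large. Then $\|q\|_2\le R$. In this proof the $O$ terms refer to $N\to\infty$ and may depend on $R$.

Integration by parts shows that $v=\db^{-1}q$ and $\partial^{-1}q$ are both equal to
\[
\varphi\Big(\frac{e_N}{iN}+\frac{e_{2N}}{2iN}\Big)+O_{L^4}(N^{-2}).
\]
Since $L_{\mp q}(a\pm b-1\mp v)=q\bar v$, Theorem \ref{t:dbar} gives $\|b\|_4=O(N^{-1})$. From $\db a=q\bar b$ we then get $\|a-1\|_\infty+\|\nabla a\|_2=O(N^{-1})$. As $\db(b-v\bar a)=-v\,\ol{\partial a}$, it follows that $b=v+O_{L^4}(N^{-2})$. Therefore
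\[
\int q(\bar a-1)=-\int(\partial^{-1}q)\,\bar q\,b=N^{-2}\int\varphi^3+O(N^{-3}),
\]
because the only non-oscillating product is $e_Ne_N\ol{e_{2N}}$.

Now $\hat q(0)$ decays rapidly in $N$. So for large $N$ we have $|\cS q|\ge cR^3N^{-2}$ at $k=0$, and by continuity on a neighbourhood of $0$. On the other hand, $\hat q$ consists of two fixed Schwartz bumps centred at $N$ and $2N$. Hence $M\hat q\le CRN^{-2}$ on $B_1$ for large $N$.
\end{proof}

\subsection{A potential with a slow mode}

\begin{proof}[Proof of Theorem \ref{t:sharp} b)]
Let $\Gamma$ be large. Write $z=e^{t+i\theta}$ and $\sigma(\theta)=\operatorname{sgn}\sin\theta$. We use the real potential
\[
q=\frac{\Gamma\sigma(\theta)}{2|z|}\quad\text{for }-\tau<t<0,\qquad q=0\quad\text{elsewhere},
\]
with $\tau$ chosen below. Then $\|q\|_2^2=\pi\Gamma^2\tau/2$, and $|s|\le\Gamma$ by \eqref{L1}.

\emph{Step 1: separation of variables.} If $\db\psi=q\bar\psi$, then $\phi=e^{(t+i\theta)/2}\psi$ is $2\pi$-antiperiodic in $\theta$. For $-\tau<t<0$ it solves
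\[
\partial_t\phi=\mathsf A\phi,\qquad\mathsf A\phi=-i\partial_\theta\phi+\Gamma\sigma\bar\phi .
\]
The operator $\mathsf A$ is self-adjoint, with compact resolvent, for the real inner product $(\phi,\phi')=\Re\int_{-\pi}^\pi\phi\,\ol{\phi'}\,d\theta$. Let $\epsilon_n$ be an orthonormal basis of eigenfunctions, with eigenvalues $\lambda_n$.

In the variables $\Re\phi\pm\Im\phi$ we have
\[
\mathsf A=\begin{pmatrix}0&D^*\\D&0\end{pmatrix},\qquad D=\partial_\theta+\Gamma\sigma .
\]
Neither $D$ nor $D^*$ has an antiperiodic null vector. For real antiperiodic $y$,
\[
\|Dy\|^2=\|y'\|^2+\Gamma^2\|y\|^2-2\Gamma y(0)^2+2\Gamma y(\pi)^2,
\]
which is at least $\Gamma^2\|y\|^2$ when $y(0)=0$. So $D$ has at most one singular value below $\Gamma$. The test function $y=e^{-\Gamma|\theta|}-e^{-\Gamma\pi}$ on $[-\pi,\pi]$ has $|Dy|=\Gamma e^{-\Gamma\pi}$, so the least singular value is at most $e^{-\Gamma}$.

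Thus $\mathsf A$ has two simple eigenvalues $\lambda_\pm=\pm1/\Lambda$ with $\Lambda\ge e^\Gamma$, and all the others satisfy $|\lambda_n|\ge\Gamma$. We call these the slow and the fast modes. Choose $\tau=20\Gamma\Lambda$. Then
\begin{equation}\label{mass}
R^2=\|q\|_2^2=10\pi\Gamma^3\Lambda,\qquad\Gamma\le2\log R .
\end{equation}
Since $\Lambda$ is continuous in $\Gamma$, every large $R$ occurs.

\emph{Step 2: the fast modes are negligible.} For $|\gamma|=1$ the function $\psi=e^{izk}(\gamma a+\bar\gamma b)$ solves $\db\psi=q\bar\psi$. By the similarity principle, for $t\le0$,
\[
\log|\gamma a+\bar\gamma b|\le\frac1\pi\int\frac{|q(\zeta)|}{|z-\zeta|}\,d\zeta\le\Gamma(|t|+C).
\]
So the corresponding $\phi$ satisfies
\begin{equation}\label{apriori}
\|\phi(t)\|\le e^{C\Gamma}e^{(\Gamma-1/2)|t|}\qquad\text{when }t\le0\text{ and }|k|e^t\le1 .
\end{equation}
Let $|k|\le e^\Lambda$ and $-4\Lambda\le t\le-3\Lambda$. Propagating \eqref{apriori} from $t=-\Lambda$ bounds the part of $\phi(t)$ with $\lambda_n\ge\Gamma$ by $e^{C\Gamma-\Gamma\Lambda}$. Propagating it from $t=-\tau$ bounds the part with $\lambda_n\le-\Gamma$ by $e^{C\Gamma+4\Gamma\Lambda-\tau/2}$. So the fast part of $\phi(t)$ has norm at most $e^{-2\Lambda}$.

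\emph{Step 3: the derivative in terms of the slow modes.} Put $(\phi_1,\phi_2)=e^{(t+i\theta)/2}e^{izk}(a,b)$, and define
\[
c_n(k)=\int_{-\pi}^\pi\big(\phi_1\bar\epsilon_n+\bar\phi_2\epsilon_n\big)\big|_{t=0}\,d\theta .
\]
The solution $\phi=\gamma\phi_1+\bar\gamma\phi_2$ of Step 2 equals $\sum\Re(\gamma c_n)e^{\lambda_nt}\epsilon_n$. Hence
\[
\phi_1=\tfrac12\sum c_ne^{\lambda_nt}\epsilon_n,\qquad\phi_2=\tfrac12\sum\bar c_ne^{\lambda_nt}\epsilon_n .
\]
Since $q$ is real, $a^\dg(z,k)=a(z,-k)$ and $b^\dg(z,k)=b(z,-k)$. For $f=ih(t)/|z|$, with $h$ real and supported in $(-\tau,0)$, formula \eqref{Tq} becomes
\begin{align*}
T_qf(k)&=-\frac1\pi\iint h\,\big(\phi_1(k)\ol{\phi_1(-k)}+\ol{\phi_2(k)}\phi_2(-k)\big)\,d\theta\,dt\\
&=-\frac1{2\pi}\sum_nc_n(k)\,\ol{c_n(-k)}\int h\,e^{2\lambda_nt}\,dt .
\end{align*}
For either sign, fix a bounded $h_0$ supported in $[-4,-3]$ with $\int h_0e^{\pm2t}dt=1$ and $\int h_0e^{\mp2t}dt=0$. Take $h(t)=h_0(t/\Lambda)$, and put $P_\pm(k)=c_\pm(k)c_\pm(-k)$. By Step 2,
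\begin{equation}\label{Tf}
\|f\|_2\lesssim\Lambda^{1/2},\qquad|T_qf(k)|=\frac\Lambda{2\pi}|P_\pm(k)|+O(\Lambda e^{-4\Lambda})\quad\text{for }|k|\le e^\Lambda .
\end{equation}

\emph{Step 4: a slow mode is present at $k=0$.} Take $k=0$ and $\gamma=e^{i\pi/4}$, and consider $\phi$ at $t=0$. It belongs to $H^{1/2}$. Since $\psi$ is holomorphic outside $B_1$,
\[
\phi=e^{i\theta/2}\Big(\gamma+\sum_{j\ge1}\gamma_je^{-ij\theta}\Big).
\]
It follows that
\[
(-i\partial_\theta\phi,\phi)\le2\pi-\tfrac12\|\phi\|^2,\qquad\int\phi^2e^{-i\theta}d\theta=2\pi i .
\]
Let $\mathcal E=\int(|\phi|^2-\sigma\Re\phi^2)\,d\theta\ge0$. We have $\Im\int\sigma|\phi|^2e^{-i\theta}d\theta\le0$, and $|\phi^2-\sigma|\phi|^2|^2=2|\phi|^2(|\phi|^2-\sigma\Re\phi^2)$. Therefore
\[
2\pi\le\int\big|\phi^2-\sigma|\phi|^2\big|\,d\theta\le\sqrt{2\mathcal E}\,\|\phi\| .
\]
With $x_n=\Re(\gamma c_n(0))$ we obtain
\[
\sum(\Gamma-\lambda_n)x_n^2=\big((\Gamma-\mathsf A)\phi,\phi\big)\ge\Gamma\mathcal E+\tfrac12\|\phi\|^2-2\pi\ge2\pi(\sqrt\Gamma-1).
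\]
The terms with $\lambda_n\ge\Gamma$ are nonpositive. By \eqref{apriori} at $t=-\tau$, those with $\lambda_n\le-\Gamma$ sum to at most $2\Gamma e^{C\Gamma-\tau}\le1$. So $x_+^2+x_-^2\gtrsim\Gamma^{-1/2}$. We fix a sign for which $P=P_\pm$ satisfies
\begin{equation}\label{P0}
|P(0)|\gtrsim\Gamma^{-1/2}.
\end{equation}

\emph{Step 5: the slow mode persists at all larger frequencies.} By \eqref{keq}, $\db_kc_n=s\bar c_n$. By \eqref{conj}, $s(-k)=-\ol{s(k)}$. Hence
\[
\db_kP=2\Re\big(s(k)\,\ol{c_\pm(k)}\,c_\pm(-k)\big).
\]
This is real, so $P=\partial_kH$ for a real function $H$ on $\C$. It is also bounded by $2\Gamma|P|$, so $|\Delta H|\le4\Gamma|\nabla H|$. Thus $H$ solves Laplace's equation with a drift of size at most $4\Gamma$.

The interior gradient estimate on $B_{1/\Gamma}$ and the maximum principle give, for every $r\ge1$,
\[
\Gamma^{-1}|P(0)|\lesssim\osc_{B_{1/\Gamma}}H\le\osc_{\partial B_r}H\lesssim\int_{|k|=r}|P|\,|dk| .
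\]
By \eqref{P0} and the Cauchy--Schwarz inequality, $\int_{|k|=r}|P|^2|dk|\gtrsim\Gamma^{-3}r^{-1}$. Integrating over $1<r<e^\Lambda$, we get
\[
\|P\|_{L^2(|k|<e^\Lambda)}\gtrsim\Lambda^{1/2}\Gamma^{-3/2}.
\]
Together with \eqref{Tf} and \eqref{mass}, this yields
\[
\|T_q\|\gtrsim\Lambda\Gamma^{-3/2}\gtrsim R^2\Gamma^{-9/2}\gtrsim R^2(\log R)^{-9/2}.\qedhere
\]
\end{proof}

\section{Application to Defocusing DSII}

\begin{proof}[Proof of Corollary \ref{c:DS}]
By \cite[Section 5]{NRT}, the solution is $q(t)=\cS s(t)$, where $s(t)=e^{2it(k^2+\bar k^2)}\cS q_0$, and $q^{\rm lin}(t)=\ol{\widehat{s(t)}}$. Since $\|s(t)\|_2\le R$, the pointwise bound is Theorem \ref{t:main} (1) applied to $s(t)$. The stability bound follows from two applications of Theorem \ref{t:main} (3).

Let $2<p<4$ and $1/p+1/r=1/2$. The Strichartz estimate $\|U(t)f\|_{L^p_tL^r_z}\le C_p\|f\|_2$ (see \cite{GS}), the maximal theorem and the pointwise bound give
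\[
\|q\|_{L^p_tL^r_z}\le C_pR(1+R^2).
\]
Interpolating with $\|q\|_{L^\infty_tL^2_z}\le R$, we get $\|q\|_{L^4}\le C_pR(1+R^2)^{p/4}$. It remains to take $p$ close to $2$.
\end{proof}

\end{document}
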